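\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\UU}{\mathcal U}
\newcommand{\RR}{\mathcal R}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\title[LG models for complete intersections in homogeneous spaces]{Landau-Ginzburg models for Fano complete intersections in homogeneous spaces}
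\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth Fano complete intersection in a rational homogeneous space $X$ of any Lie type and Picard rank. We construct a Laurent polynomial $f$ in $\dim Y$ variables which is mirror to $Y$. Firstly, the period of $f$ is the quantum period of $Y$. Secondly, $Y$ degenerates to the toric Fano variety defined by the Newton polytope of $f$. Thirdly, $f$ has a log Calabi-Yau compactification with terminal Gorenstein singularities. The main step is to show that any decomposition of $-K_X$ into nef classes is realised by a partition of the monomials of Rietsch's superpotential, in a torus chart read off from a path through the Weyl chambers.
\end{abstract}

\maketitle

\section{Introduction}

The quantum period of a smooth Fano variety $Y$ is the series of genus zero Gromov-Witten invariants
\[
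\Pi_Y(s)=1+\sum_{-K_Y\cdot\beta\ge2}\big\langle[\mathrm{pt}]\,\psi^{-K_Y\cdot\beta-2}\big\rangle_{0,1,\beta}\ s^{-K_Y\cdot\beta}.
\]
A \emph{weak Landau-Ginzburg model}, or weak LG model, of $Y$ is a Laurent polynomial $f$ in $\dim Y$ variables such that $\CT(e^{sf})=\Pi_Y(s)$, where $\CT$ is the constant term. Przyjalkowski \cite[\S6.1]{Prz13} conjectured that every $Y$ has a weak LG model satisfying two further conditions. The \emph{toric condition} asks that $Y$ degenerate to the toric variety whose fan polytope is the Newton polytope of $f$. The \emph{Calabi-Yau condition} asks that the fibres of $f$ compactify to a family of Calabi-Yau varieties.

In this paper we study the conjecture for complete intersections in a homogeneous space $X=G^\vee/P^\vee$, where $G^\vee$ is any complex semisimple group and $P^\vee$ any parabolic subgroup. By a \emph{Fano complete intersection} in $X$ we mean a smooth subvariety of positive dimension and codimension $r$ which is the zero scheme of sections of non-trivial nef line bundles $\lambda_1,\dots,\lambda_r$, with $-K_X-\lambda_1-\dots-\lambda_r$ ample.

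\begin{theo}\label{t:main}
Let $Y\subset G^\vee/P^\vee$ be a Fano complete intersection of dimension $n$. There is a Laurent polynomial $f$ in $n$ variables, with non-negative integer coefficients, which has the following properties.
\begin{enumerate}
\item It is a weak LG model of $Y$.
\item Its Newton polytope contains the origin in its interior and has primitive vertices. The variety $Y$ has a flat projective degeneration to the normal toric Fano variety whose fan is spanned by the faces of this polytope.
\item The torus $(\C^*)^n$ is open in a projective variety $Z$ with $\Q$-factorial terminal Gorenstein singularities, on which $f$ extends to a morphism $Z\to\PP^1$. The fibre over $\infty$ is a reduced anticanonical divisor.
\end{enumerate}
\end{theo}

Thus $Y$ has a weak LG model satisfying the toric condition. By (3) and adjunction, the general compactified fibre has trivial canonical class. The Calabi-Yau condition as formulated in \cite{PS26} also requires $Z\setminus f\inv(\infty)$ to be smooth, and this we do not prove.

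To give an example, let $X$ be the five-dimensional adjoint variety of type $G_2$, which has index $3$. Our construction writes the superpotential of $X$ as $\W=q/c_1+\W_1+c_5$, where
\begin{equation}\label{e:G2}
\W_1=\frac{(c_1c_3+c_2)^3}{c_2c_3^3}+\frac{(c_3c_5+c_4)^3}{c_4^2c_5^3}
+\frac{3c_1}{c_5}+\frac{3c_2}{c_3c_5}+\frac{3c_1c_3}{c_4}+\frac{2c_2}{c_4}.
\end{equation}
Each of the three parts corresponds to a hyperplane. Their product depends on only three variables, and up to an additive constant it is the mirror of a linear section of codimension two, the Fano threefold $V_{18}$.

\subsection{Nef partitions}
Givental's recipe \cite{Giv98} for the mirror of a complete intersection starts from a \emph{nef partition}: the superpotential of the ambient space must be divided into one part for each equation, and a remainder. A superpotential $\W$ for $G^\vee/P^\vee$ was defined by Rietsch \cite{Rie08}, but its natural decomposition is far too coarse for this purpose. For the adjoint variety of type $E_8$ it has nine summands, whereas a linear section of index one needs twenty-nine.

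The problem is therefore to find a torus chart in which the summands break up further. Write $-K_X=\lambda_0+\dots+\lambda_e$ with each $\lambda_a$ nef, view these classes as dominant weights, and let $\rho$ be the sum of the fundamental weights. The points
\[
\rho,\quad \rho-\lambda_0,\quad \rho-\lambda_0-\lambda_1,\quad\dots,\quad\rho+K_X
\]
lie along a minimal gallery of Weyl chambers. The gallery gives a reduced word, and hence a torus chart. Theorem~\ref{t:partition} says that in this chart $\W=\W_0+\dots+\W_e$ is a nef partition of the required type. The proof is the same in all Lie types.

\subsection{The mirror of a complete intersection}
For a Fano complete intersection we take $e=r+1$ and let $\lambda_0$ be the smallest ample class. Then $\W_0=\sum_kq_kQ_k$ consists of the terms which involve the quantum parameters $q_k$. The mirror of $Y$ is, up to an additive constant,
\[
\W_{r+1}+\sum_kQ_k\,\W_1^{\lambda_1(k)}\cdots\W_r^{\lambda_r(k)},
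\]
where $(\lambda_a(k))_k$ is the multidegree of $\lambda_a$. The same partitions give a period formula for Calabi-Yau complete intersections in $X$, see Corollary~\ref{c:CY}.

\section{Earlier Laurent polynomial mirrors}

\paragraph{\bf Toric ambient spaces.} Nef partitions were introduced by Borisov \cite{Bor93}, and their relation to decompositions of an interior lattice point is explained in \cite{BN08}. Przyjalkowski showed how to eliminate variables from Givental's model to obtain a Laurent polynomial, see \cite{Prz13,CKP15}. The corresponding toric degenerations are cut out by binomials \cite{ILP13,DH16}. We use all three of these ideas. Smooth Calabi-Yau compactifications are known for complete intersections in projective space \cite{Prz18}. Recently Przyjalkowski and Shramov \cite{PS26} proved the analogues of (1) and (2) for all smooth well formed Fano weighted complete intersections.

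\vskip.2cm
\paragraph{\bf Type $A$.} Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCKS98,BCKS00} obtained nef partitions for Grassmannians and partial flag varieties from the Gelfand-Tsetlin degeneration. Przyjalkowski and Shramov \cite{PS15} deduced (1) for complete intersections in Grassmannians. Doran and Harder \cite{DH16} constructed toric degenerations, with matching Laurent polynomials, for many complete intersections in type $A$ flag varieties. Compactifications for some fourfolds in $\mathrm{Gr}(2,N)$ are constructed in \cite{Ovc26}. These are the closest predecessors of Theorem~\ref{t:main}.

\vskip.2cm
\paragraph{\bf Other types.} The Gelfand-Tsetlin degeneration has an analogue for minuscule spaces, which Miura \cite{Miu17} applied to Calabi-Yau threefolds. Fano threefolds of Picard rank one are treated case by case in \cite{Prz13}. For $X$ itself, Chow \cite{Cho23} proved in all types that the Gauss-Manin connection of Rietsch's superpotential is the quantum connection. This is our input from Gromov-Witten theory, together with the quantum Lefschetz theorem.

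\section{Outline of the paper}

In Section~\ref{s:W} we recall the superpotential $\W$ and restrict it to a torus. We describe its tropical cone $\Gamma$ in terms of the group, and identify $\Gamma$ with the semigroup of a toric degeneration of $X$. The nef partitions are constructed in Section~\ref{s:nef}.

In Section~\ref{s:period} we define the Laurent polynomial $f$ and compute its period. The toric degeneration of $Y$ is constructed in Section~\ref{s:toric}, and the compactification in Section~\ref{s:CY}. The last section works out type $G_2$.

\section{The superpotential $\W$ and the cone $\Gamma$}\label{s:W}

\subsection{Notation}
We take $G^\vee$ simply connected, so that its Langlands dual $G$ is adjoint. Fix opposite Borel subgroups $B=TU$ and $B_-=TU_-$ of $G$, with simple roots $\alpha_i$ and simple root subgroups $x_i(a)$, $y_i(a)$ for $i\in I$. Let $\chi_i:U\to\C$ be the character with $\chi_i(x_j(a))=\delta_{ij}a$, and put $\chi=\sum_i\chi_i$. The elements $\bar s_i=x_i(-1)y_i(1)x_i(-1)$ give, via reduced words, a representative $\bar v$ of each Weyl group element $v$.

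Let $\Lambda$ be the cocharacter lattice of $T$, which is the weight lattice of $G^\vee$. We write $\eps\mapsto\eps^\mu$ for the cocharacter $\mu$. Let $(\omega_i)$ be the basis of $\Lambda$ dual to $(\alpha_i)$, and $\rho=\sum_i\omega_i$.

The parabolic $P^\vee$ corresponds to a standard parabolic $P=LU^P$ of $G$. Let $I^P\subset I$ index the simple roots which are not roots of the Levi subgroup $L$, and let $\Phi^P$ be the set of roots of $U^P$. The Picard group of $X$ is $\Lambda_P=\bigoplus_{k\in I^P}\Z\omega_k$. A class $\lambda\in\Lambda_P$ is nef if the numbers $\lambda(k)=\pair{\alpha_k}\lambda$, $k\in I^P$, are non-negative, and ample if they are positive. We put $\rho_P=\sum_{k\in I^P}\omega_k$. The centre $A$ of $L$ is a torus with cocharacter lattice $\Lambda_P$. Its points $q$ have coordinates $q_k=\alpha_k(q)$.

Let $w=w_Pw_0$, where $w_P$ and $w_0$ are the longest elements of the Weyl groups of $L$ and $G$. Its length is $\ell=\dim X$, and
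\[
U\cap\bar wU_-\bar w\inv=U^P,\qquad -K_X=\rho-w\rho.
\]
We also put $U_*=U\cap\bar w\inv U\bar w$ and $U^*=U\cap\bar w\inv U_-\bar w$. Then $U=U_*\ltimes U^*$ is the decomposition attached to the standard Levi subgroup $\bar w\inv L\bar w$.

\subsection{The superpotential in a torus chart}
We use the form of Rietsch's mirror given in \cite{BK07,LT24}. Let $\check X=B_-\cap U\bar wU$. Each $b\in\check X$ factors uniquely as $b=n\bar wu$ with $n\in U^P$ and $u\in U$. The superpotential on $\check X\times A$ is
\begin{equation}\label{e:W}
\W=\chi(u)+\sum_{k\in I^P}q_kQ_k,\qquad Q_k=\chi_k(n).
\end{equation}
Equivalently, $\W=\chi(u_1)+\chi(u_2)$ for any factorisation $qb=u_1q\bar wu_2$ with $u_1,u_2\in U$.

Following \cite{BZ01}, put
\[
x_{-i}(c)=x_i(c\inv)\,\bar s_i\,x_i(c)=y_i(c)\,\alpha_i^\vee(c\inv).
\]
A reduced word $\ii=(i_1,\dots,i_\ell)$ for $w$ gives an open embedding
\[
x_{-\ii}:(\C^*)^\ell\to\check X,\qquad x_{-\ii}(c)=x_{-i_1}(c_1)\cdots x_{-i_\ell}(c_\ell).
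\]
From now on we regard $\W$ as a Laurent polynomial in $c$ and $q$. We write $w_j=s_{i_1}\cdots s_{i_j}$ and $\beta_j=w_{j-1}\alpha_{i_j}$, so that $\Phi^P=\{\beta_1,\dots,\beta_\ell\}$. Let $U_{\ge0}$ be the monoid generated by the $x_i(a)$ with $a>0$.

\begin{lemma}\label{l:pos}
The Laurent polynomials $\chi_i(u)$ and $Q_k$ have non-negative integer coefficients. If all $c_j>0$, then $u\in U_{\ge0}$, and there is a second factorisation $x_{-\ii}(c)=u'\bar wn'$ with $u'\in U_{\ge0}$ and $n'\in U^*$. Moreover $Q_{i_1}=1/c_1$.
\end{lemma}

\begin{proof}
Since $\bar w\inv b\in U_-u$, the function $\chi_i(u)$ is the generalised minor $\Delta_{w\varpi_i,s_i\varpi_i}(b)$, where $\varpi_i$ is a fundamental weight of the universal cover of $G$. All generalised minors of $x_{-\ii}(c)$ have non-negative integer coefficients \cite[Theorem~5.8]{BZ01}.

Next, for $j\ne i$ we have the relations
\begin{equation}\label{e:comm}
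\begin{aligned}
x_j(a)\,x_{-i}(c)&=x_{-i}(c)\,x_j\big(ac^{\pair{\alpha_j}{\alpha_i^\vee}}\big),\\
x_i(a)\,x_{-i}(c)&=x_{-i}\Big(\frac c{1+ac}\Big)\,x_i\Big(\frac{ac^2}{1+ac}\Big).
\end{aligned}
\end{equation}
Suppose that the first $j-1$ factors of $x_{-\ii}(c)$ have product $n\bar w_{j-1}u$ with $u\in U_{\ge0}$, and let $i=i_j$. By \eqref{e:comm} we have $u\,x_{-i}(c_j)=x_{-i}(c')\tilde u$ with $c'>0$ and $\tilde u\in U_{\ge0}$. So the first $j$ factors have product
\[
\big(n\,\bar w_{j-1}x_i(1/c')\bar w_{j-1}\inv\big)\ \bar w_j\ \big(x_i(c')\tilde u\big).
\]
By induction $u\in U_{\ge0}$, and $n$ is the product of $x_{i_1}(1/c_1)$ with elements of the root subgroups of $\beta_2,\dots,\beta_\ell$. In particular $Q_{i_1}=1/c_1$.

These arguments apply to any reduced word. The anti-automorphism of $G$ which fixes all $x_i(a)$, $y_i(a)$ and inverts $T$ fixes $\bar s_i$ and sends $x_{-i}(c)$ to $x_{-i}(1/c)$. Applying it to the factorisation for the reversed word gives $x_{-\ii}(c)=u'\bar wn'$, where $u'$ has the properties just proved for $u$. Finally $u'\in n(U\cap L)$, so $Q_k=\chi_k(u')$.
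\end{proof}

\subsection{The cone $\Gamma$}
A cocharacter of $(\C^*)^\ell\times A$ is a pair $\xi=(t;\lambda)\in\Z^\ell\oplus\Lambda_P$, and we call $\lambda$ its \emph{degree}. For a Laurent polynomial $g$, let $\ord_\xi g$ be the minimum of $\pair m\xi$ over the exponents $m$ of $g$. This is a valuation, and it extends to rational functions.

\begin{defn}
Let $\Gamma$ be the semigroup of all $\xi\in\Z^\ell\oplus\Lambda_P$ with $\ord_\xi\W\ge0$, and let $\Gamma(\lambda)$ be its part of degree $\lambda$.
\end{defn}

Put $\UU=U(\C[\eps])$, and attach to $\xi=(t;\lambda)$ the element
\[
b_\xi=\eps^\lambda\,x_{-\ii}(\eps^{t_1},\dots,\eps^{t_\ell})\in G(\C[\eps^{\pm1}]).
\]
It factors uniquely as $b_\xi=n_\xi\,\eps^\lambda\bar w\,u_\xi$, with $n_\xi\in U^P(\C[\eps^{\pm1}])$ and $u_\xi\in U(\C[\eps^{\pm1}])$.

\begin{lemma}\label{l:integral}
The following are equivalent:
\[
\text{\rm(i) }\xi\in\Gamma;\qquad\text{\rm(ii) }b_\xi\in\UU\,\eps^\lambda\bar w\,\UU;\qquad\text{\rm(iii) }n_\xi,u_\xi\in\UU.
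\]
\end{lemma}

\begin{proof}
Clearly (iii) implies (ii). If (ii) holds, the value of $\W$ at $b_\xi$ is a polynomial in $\eps$. This gives (i), since the coefficients of $\W$ are positive.

Assume (i), and let $\eps\to0$ through positive reals. A family in $U_{\ge0}$ is bounded if and only if $\chi$ is bounded on it. Indeed each element of $U_{\ge0}$ is a product of at most $\dim U$ factors $x_i(a)$ with $a>0$, and $\chi$ is the sum of their parameters. Hence $u_\xi$ is bounded. By Lemma~\ref{l:pos} we can also write $b_\xi=u'\eps^\lambda\bar wn'$ with $u'\in U_{\ge0}$ and $n'\in U^*$. Here $n'$ is the $U^*$-component of $u_\xi$, so it is bounded. Thus $\chi(u')=\W-\chi(n')$ is bounded, and so are $u'$ and its $U^P$-component $n_\xi$.
\end{proof}

Let $R=\bigoplus_{\lambda\in\Lambda_P}H^0(X,\lambda)$. For $P=B$ the sets $\Gamma(\lambda)$ are the polyhedral realisations of crystals of Nakashima and Zelevinsky, compare \cite{NZ97,Nak14}, and the next proposition is essentially due to Fujita and Naito \cite{FN17}. We give the deduction in the form that we need.

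\begin{prop}\label{p:Gamma}
The set $\Gamma(\lambda)$ has $\dim H^0(X,\lambda)$ elements. There is a finitely generated $\Lambda_P$-graded $\C[\tau]$-algebra $\RR$, whose graded pieces are free of finite rank, such that $\RR/(\tau)\cong\C[\Gamma]$ and $\RR[\tau\inv]\cong R[\tau^{\pm1}]$.
\end{prop}

The proof uses the string parametrisation. Let $U^\vee\subset G^\vee$ be the maximal unipotent subgroup, and let $D_i$ be the derivation of $\C[U^\vee]$ given by left translation by the simple root subgroup $x_i^\vee$. For a reduced word $\ii$ of $w_0$, the \emph{string} $(t_1,t_2,\dots)$ of a function $g$ is defined by taking $t_1$ maximal with $D_{i_1}^{t_1}g\ne0$, then $t_2$ maximal with $D_{i_2}^{t_2}D_{i_1}^{t_1}g\ne0$, and so on. It is the lexicographically highest exponent of the polynomial $g(x^\vee_{i_1}(z_1)x^\vee_{i_2}(z_2)\cdots)$, see \cite{FN17}.

\begin{theo}[{\cite[Proposition~3.5 and Theorems~3.10, 5.2, 5.8]{BZ01}}]\label{t:BZ}
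Let $\ii$ be a reduced word for $w_0$. Taking strings is a bijection from the dual canonical basis of $\C[U^\vee]$ to the set of integer vectors $t$ such that
\[
\ord_t\Delta_{w_0\varpi_i,s_i\varpi_i}(x_{-\ii}(c))\ge0\quad\text{for all }i\in I.
\]
If $\ii'$ is another reduced word and $x_{-\ii}(c)=x_{-\ii'}(c')$, then the two strings of a basis element are related by $t'_j=\ord_t(c'_j)$.
\end{theo}

\begin{proof}[Proof of Proposition~\ref{p:Gamma}]
Suppose first that $P=B$. For dominant $\lambda$, restriction to the big cell identifies $H^0(X,\lambda)$ with the space of $g\in\C[U^\vee]$ killed by every $D_i^{\lambda(i)+1}$, compatibly with products. This space is spanned by dual canonical basis elements \cite[Proposition~3.3]{BZ01}. By Theorem~\ref{t:BZ}, a vector $t$ is the string of a basis element $g$ if and only if $\ord_t\chi(u)\ge0$. Take a word $\ii'$ beginning with $i$. Then $Q_i=1/c'_1$ by Lemma~\ref{l:pos}, so the largest power of $D_i$ not killing $g$ is $-\ord_tQ_i$. It follows that $\Gamma(\lambda)$ is empty unless $\lambda$ is dominant, and that it then consists of the highest exponents of the elements of $H^0(X,\lambda)$. So $R$ has initial algebra $\C[\Gamma]$. This is finitely generated, and the Rees construction gives $\RR$, see \cite{Cal02,And13}.

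For general $P$, extend $\ii$ to a word for $w_0$ by appending a reduced word $\ii'$ for $w_*=w\inv w_0$. Let $\Gamma_B$ be the resulting semigroup for the full flag variety. Since $R$ is the part of the ring for $B$ with degrees in $\Lambda_P$, it is enough to show that for $\lambda\in\Lambda_P$,
\[
(t,t';\lambda)\in\Gamma_B\iff t'=0\ \text{ and }\ \xi=(t;\lambda)\in\Gamma.
\]
Write $x_{-\ii'}(\eps^{t'})=u_1\bar w_*u_2$ with $u_1,u_2\in U_*$. By Lemma~\ref{l:pos} for the Levi subgroup, $u_1\in U_{\ge0}$ when $\eps>0$. Factor $u_\xi u_1=u_*u^*$ with $u_*\in U_*$ and $u^*\in U^*$. As $\eps^\lambda$ is central in $L$,
\[
b_\xi\,x_{-\ii'}(\eps^{t'})=\big(n_\xi\cdot\bar wu_*\bar w\inv\big)\ \eps^\lambda\bar w_0\ \big(\bar w_*\inv u^*\bar w_*\cdot u_2\big).
\]
The two brackets are factorised according to $U=U^P(U\cap L)$ and $U=U^*U_*$. By Lemma~\ref{l:integral}, $(t,t';\lambda)$ lies in $\Gamma_B$ if and only if $n_\xi$, $u_\xi u_1$ and $u_2$ lie in $\UU$. A product of two families in $U_{\ge0}$ is bounded if and only if both are. So the condition is that $\xi\in\Gamma$ and $u_1,u_2\in\UU$. The second requirement does not involve $\xi$. Taking $\xi=0$ and using $\Gamma_B(0)=\{0\}$, we see that it means $t'=0$.
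\end{proof}

\section{Construction of the nef partitions}\label{s:nef}

\subsection{Points of $\Gamma$ from pairs of coweights}
Let $C_0\subset\Lambda\otimes\R$ be the closed dominant chamber. The word $\ii$ defines a gallery of chambers $C_j=w_jC_0$, for $0\le j\le\ell$. On $C_j$ the roots $\beta_1,\dots,\beta_j$ are non-positive, and all other positive roots are non-negative. For $\gamma\in\Lambda\otimes\R$ put
\[
t(\gamma)=\big(\max(0,-\pair{\beta_p}\gamma)\big)_{1\le p\le\ell},\qquad
\xi(\gamma,\gamma')=\big(t(\gamma')-t(\gamma);\ \gamma-\gamma'\big).
\]

\begin{prop}\label{p:segment}
Let $j\le j'$, and let $\gamma\in C_j$ and $\gamma'\in C_{j'}$ be elements of $\Lambda$ such that $\lambda=\gamma-\gamma'$ is a nef class in $\Lambda_P$. Then $\xi(\gamma,\gamma')\in\Gamma$.
\end{prop}

\begin{proof}
The definition of $x_{-i}$ gives $\eps^\mu x_{-i}(c\,\eps^{\pair{\alpha_i}\mu})=x_{-i}(c)\,\eps^{s_i\mu}$. Iterating, for any $j_1\le j_2$,
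\begin{equation}\label{e:shift}
\eps^{w_{j_1}\inv\mu}\prod_{j_1<p\le j_2}x_{-i_p}\big(c_p\,\eps^{\pair{\beta_p}\mu}\big)=\Big(\prod_{j_1<p\le j_2}x_{-i_p}(c_p)\Big)\,\eps^{w_{j_2}\inv\mu}.
\end{equation}
The $p$-th coordinate of $\xi=\xi(\gamma,\gamma')$ is $\pair{\beta_p}\lambda$ for $p\le j$, is $-\pair{\beta_p}{\gamma'}$ for $j<p\le j'$, and is zero for $p>j'$. Cut the word into these three ranges. This gives $w=v_1v_2v_3$ and $x_{-\ii}(1,\dots,1)=b_1b_2b_3$ with $b_i\in U\bar v_iU$. Two applications of \eqref{e:shift} show that
\[
b_\xi=b_1\ \eps^{\mu}\,b_2\,\eps^{-\mu'}\ b_3,\qquad\text{where }\mu=w_j\inv\gamma,\quad\mu'=w_{j'}\inv\gamma'.
\]
Both $\mu$ and $\mu'$ are dominant. Therefore $\eps^\mu b_2\eps^{-\mu'}\in\UU g\,\UU$, where $g=\eps^\mu\bar v_2\eps^{-\mu'}=\eps^{v_1\inv\lambda}\bar v_2$, and
\[
b_\xi\in\UU\,\bar v_1\,\UU\,g\,\UU\,\bar v_3\,\UU.
\]
We remove the two inner copies of $\UU$, using that $\UU$ is the product of its root subgroups $\UU_\alpha$ in any order.

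Let $\alpha>0$. If $v_1\alpha>0$, then $\bar v_1\UU_\alpha\bar v_1\inv\subset\UU$. If $v_1\alpha<0$, then $v_2\inv\alpha>0$ because lengths add, and $\pair\alpha{v_1\inv\lambda}\le0$ because $\lambda$ is dominant. In this case $g\inv\UU_\alpha g\subset\UU$. Hence $\bar v_1\UU g\subset\UU g'\UU$, where $g'=\bar v_1g=\eps^\lambda\bar v_1\bar v_2$.

Similarly, if $v_1v_2\alpha>0$, then $g'\UU_\alpha g'^{-1}\subset\UU$ because $\lambda$ is dominant. Otherwise $v_3\inv\alpha>0$ and $\bar v_3\inv\UU_\alpha\bar v_3\subset\UU$. Hence $g'\UU\bar v_3\subset\UU\eps^\lambda\bar w\,\UU$, and we conclude by Lemma~\ref{l:integral}.
\end{proof}

The pair $\rho\in C_0$, $w\rho\in C_\ell$ gives a distinguished point $\theta=\xi(\rho,w\rho)$, of degree $-K_X$.

\begin{lemma}\label{l:theta}
Every exponent $m$ of $\W$ satisfies $\pair m\theta=1$.
\end{lemma}

\begin{proof}
By \eqref{e:shift} with $\mu=-w\rho$, the cocharacter $\theta$ acts on $q\,x_{-\ii}(c)$ as conjugation by $\eps^\rho$. This multiplies $\chi(u_1)+\chi(u_2)$ by $\eps$.
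\end{proof}

\subsection{Adapted words}\label{s:words}
Fix a decomposition $-K_X=\lambda_0+\dots+\lambda_e$ into nef classes, and put $\gamma_a=\rho-\lambda_0-\dots-\lambda_{a-1}$. Thus $\gamma_0=\rho$ and $\gamma_{e+1}=w\rho$.

\begin{defn}
A reduced word for $w$ is \emph{adapted} to the decomposition if there are indices $j_0\le\dots\le j_{e+1}$ with $\gamma_a\in C_{j_a}$.
\end{defn}

Adapted words exist, by the following construction. Move each $\gamma_a$ slightly towards $\rho+\frac a{e+1}K_X$, so that the consecutive differences become ample. No root vanishes identically on $\rho+\Lambda_P\otimes\Q$. After a further perturbation we therefore obtain regular points
\[
\tilde\gamma_0=\rho,\ \ \tilde\gamma_1,\ \dots,\ \tilde\gamma_{e+1}=w\rho\quad\text{in }\ \rho+\Lambda_P\otimes\Q,
\]
such that $\tilde\gamma_a-\tilde\gamma_{a+1}$ is ample and $\gamma_a$ lies in the closed chamber containing $\tilde\gamma_a$. Let $\Sigma$ be the broken line through these points. Along $\Sigma$ the roots of $L$ are constant, and each root in $\Phi^P$ decreases strictly from a positive to a negative value.

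The line $\Sigma$ may cross several walls at once. Choose a generic $\nu\in\Lambda\otimes\R$. For small $\eta>0$ the line $\Sigma+\eta\nu$ crosses the walls of $\Phi^P$ one at a time, once each, and crosses no other wall. The chambers which it visits form the gallery of an adapted word. We call the adapted words obtained in this way \emph{generic}. Genericity will be used only in Section~\ref{s:CY}.

\begin{theo}\label{t:partition}
Let $\ii$ be adapted to $-K_X=\lambda_0+\dots+\lambda_e$, and put $\xi_a=\xi(\gamma_a,\gamma_{a+1})$, which has degree $\lambda_a$. The monomials of $\W$ can be partitioned as
\[
\W=\W_0+\dots+\W_e
\]
so that every exponent $m$ of $\W_a$ satisfies $\pair m{\xi_b}=\delta_{ab}$. If $\lambda_a\ne0$ then $\W_a\neq0$. If $\lambda_0=\rho_P$, then $\xi_0=(0;\rho_P)$ and $\W_0=\sum_kq_kQ_k$.
\end{theo}

\begin{proof}
Let $m$ be an exponent of $\W$. The integers $\pair m{\xi_a}$ are non-negative by Proposition~\ref{p:segment}. Since $\sum_a\xi_a=\theta$, their sum is $1$ by Lemma~\ref{l:theta}. So exactly one of them is non-zero, and this defines the partition. If $\W_a=0$ then $-\xi_a\in\Gamma$, which forces $\lambda_a=0$ by Proposition~\ref{p:Gamma}. Finally, if $\lambda_0=\rho_P$ then $\gamma_1$ is dominant, so $t(\gamma_1)=0$. The formula for $\W_0$ now follows from \eqref{e:W}.
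\end{proof}

\section{The Laurent polynomial $f$ and its period}\label{s:period}

\subsection{The period of $\W$}
We identify effective curve classes on $X$ with vectors $d\in\Z_{\ge0}^{I^P}$, so that $\lambda\cdot d=\sum_k\lambda(k)d_k$. Put $N_0=1$ and $N_d=\langle[\mathrm{pt}]\psi^{-K_X\cdot d-2}\rangle_{0,1,d}$ for $d\ne0$. Constant terms are taken with the $q_k$ treated as scalars.

\begin{prop}\label{p:periodX}
For any reduced word of $w$ we have $\CT(e^\W)=\sum_dN_dq^d$.
\end{prop}

We deduce this from Chow's mirror theorem. The twist map $b\mapsto u$ is an isomorphism $\check X\to U\cap B_-\bar w\inv B_-$, see \cite{BZ97}. So the Lusztig coordinates $u=x_{i_\ell}(a_\ell)\cdots x_{i_1}(a_1)$ define a second torus chart on $\check X$, in which
\[
\W=a_1+\dots+a_\ell+\sum_kq_kQ_k(a).
\]
This expression appears in \cite{PR18} for odd quadrics and in \cite[\S6]{LT24} in general. The mirror carries a nowhere vanishing volume form $\Omega$, which in this chart is $\bigwedge_jda_j/a_j$ up to a constant \cite[\S4]{Cho25}. Let $\pi:\check X\times A\to T$ send $(b,q)$ to the torus part of $qb\in B_-$. For $h\in\operatorname{Lie}(T)^*=\operatorname{Lie}(T^\vee)$, let $\mathcal G_h$ be the top cohomology of the algebraic de Rham complex of $\check X\times A$ over $A$, with differential $d+(d\W-\pair h{d\log\pi})\wedge{}$.

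\begin{theo}[{\cite[Theorem~1.2]{Cho23}}, at $\hbar=1$]\label{t:Chow}
Let $G$ be simple, and let $H_h$ be the specialisation of $H^*_{T^\vee}(X)$ at $h$. There is a $\C[q^{\pm1}]$-linear isomorphism $\mathcal G_h\to H_h[q^{\pm1}]$ which sends $[\Omega]$ to $1$, and the Gauss-Manin connection to the quantum connection $q_k\partial_{q_k}+c_1^{T^\vee}(\omega_k)\star{}$.
\end{theo}

\begin{lemma}\label{l:charts}
A regular function $g$ on $\check X$ has the same constant term in the coordinates $a$ and in the coordinates $c$.
\end{lemma}

\begin{proof}
Since $\Omega$ has no zeros, it is a monomial times $\bigwedge dc_j/c_j$ in the $c$-chart. From the $a$-chart we see that $\Omega$ has at most a simple pole along every divisor over $\check X$. Hence the monomial is a non-zero constant.

Choose a real torus $S=\{|c_j|=r_j\}$ on which the numerators and denominators of the rational functions $a_j(c)$ do not vanish. This is possible by choosing the radii so that one monomial dominates in each of them. Then $S$ also lies in the $a$-chart, where it is homologous to a multiple of the standard compact torus. Both constant terms are therefore equal to $\int_Sg\,\Omega\big/\int_S\Omega$.
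\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:periodX}]
Both sides are multiplicative in $X$, so we may assume $G$ simple. By Lemma~\ref{l:charts} we may work in the coordinates $a$. There $\pi$ is a monomial map, so
\[
\pair h{d\log\pi}=\sum_kh_k\,d\log q_k+\sum_jz_j\,d\log a_j,
\]
with $h_k$ and $z_j$ linear in $h$. For $h$ near $0$ define a linear functional on $\C[a^{\pm1}]$ by
\[
E_h(a^{-m})=\prod_j\frac{z_j!}{(z_j+m_j)!},\qquad m\in\Z^\ell,
\]
where the factorials are values of the Gamma function. Each $E_h(a^{-m})$ is a rational function of $h$ which is regular at $0$, and $E_0(g)=\CT(e^{a_1+\dots+a_\ell}g)$. The functional kills the image of each operator $a_j\partial_{a_j}+a_j-z_j$. Writing $q^{-h}=\prod_kq_k^{-h_k}$, it follows that
\[
[g\,\Omega]\mapsto q^{-h}\,E_h\big(g\,e^{\sum_kq_kQ_k}\big)
\]
is a well-defined map $\mathcal G_h\to q^{-h}\C[[q]][q\inv]$, which intertwines the Gauss-Manin connection with the operators $q_k\partial_{q_k}$.

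By Theorem~\ref{t:Chow} we obtain a non-zero solution $\sum_dq^{d-h}S_d$ of the dual quantum connection, with $S_d\in H_h^*$. Take $h$ very general. The classical multiplications by the $c_1^{T^\vee}(\omega_k)$ are then diagonal in the basis of fixed points, and their joint eigenvalues are distinct linear functions of $h$. So $(d_k-h_k)_k$ is not a joint eigenvalue for any $d\ne0$. The differential equation therefore determines all $S_d$ from $S_0$, and forces $S_0$ to be a multiple of the restriction to a fixed point $v$. Givental's fundamental solution, followed by restriction to $v$, is a solution of the same form. Comparing the two on the class $1$ gives
\[
E_h\big(e^{\sum_kq_kQ_k}\big)=1+\sum_{d\ne0}q^d\Big\langle\frac{[v]}{1-\psi}\Big\rangle^{T^\vee}_{0,1,d}.
\]
The coefficients on both sides are rational in $h$ and regular at $0$. Setting $h=0$ proves the proposition.
\end{proof}

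\begin{cor}\label{c:CY}
In the setting of Theorem~\ref{t:partition}, for all integers $n_0,\dots,n_e\ge0$,
\[
\CT\big(\W_0^{n_0}\cdots\W_e^{n_e}\big)=n_0!\cdots n_e!\sum_{d\,:\ \lambda_a\cdot d=n_a\ \forall a}N_d\,q^d.
\]
In particular $\CT\prod_a(1-\W_a)\inv=\sum_dN_d\,q^d\prod_a(\lambda_a\cdot d)!$.
\end{cor}

\begin{proof}
Under $\xi_a$ the product $\prod_b\W_b^{n_b}$ has weight $n_a$, and $q^d$ has weight $\lambda_a\cdot d$. Now expand $e^\W=\prod_ae^{\W_a}$ and compare with Proposition~\ref{p:periodX}.
\end{proof}

The last identity says that the period of the family $\{\W_0=\dots=\W_e=1\}$ is the series which the quantum Lefschetz theorem attaches to a Calabi-Yau complete intersection of type $(\lambda_0,\dots,\lambda_e)$. Families of this kind were proposed in type $A$ in \cite{BCKS98,BCKS00}.

\subsection{Definition of $f$}\label{s:f}
From now on $Y$ is a Fano complete intersection of type $(\lambda_1,\dots,\lambda_r)$. The class $\kappa=-K_X-\lambda_1-\dots-\lambda_r$ is ample, so $\lambda_0=\rho_P$ and $\lambda_{r+1}=\kappa-\rho_P$ are nef. We fix a generic word adapted to $-K_X=\lambda_0+\dots+\lambda_{r+1}$, and put
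\[
F=\W_{r+1}+\sum_{k\in I^P}q_kQ_k\prod_{a=1}^r\W_a^{\lambda_a(k)}.
\]

Write $\xi_a=(e_a;\lambda_a)$, and let $1\le a\le r$. By Theorem~\ref{t:partition}, the polynomials $\W_b$ with $b\ge1$ do not involve $q$, and have weight $\delta_{ab}$ under $e_a$. The polynomial $Q_k$ has weight $-\lambda_a(k)$. Hence $F$ is invariant under $e_1,\dots,e_r$. Choosing one exponent from each of $\W_1,\dots,\W_r$ gives integral linear forms dual to $e_1,\dots,e_r$. Therefore
\[
M=\Z^\ell/(\Z e_1+\dots+\Z e_r)
\]
is a lattice of rank $\ell-r=\dim Y$. Let $\TT$ be the torus with cocharacter lattice $M$.

\begin{defn}
Let $f_0$ be the Laurent polynomial on $\TT$ obtained from $F$ by setting all $q_k=1$, and let $f=f_0-\CT(f_0)$.
\end{defn}

The coefficients of $f$ are non-negative integers by Lemma~\ref{l:pos}.

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Write $Q^d=\prod_kQ_k^{d_k}$ and $d!=\prod_kd_k!$. Then
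\[
\CT(e^{sf_0})=\sum_{d}\sum_{j\ge0}\frac{s^{\rho_P\cdot d+j}}{d!\,j!}\,\CT\Big(Q^d\,\W_{r+1}^{\,j}\prod_{a=1}^r\W_a^{\lambda_a\cdot d}\Big).
\]
Taking the coefficient of $q^d$ in Corollary~\ref{c:CY}, with $n_0=\rho_P\cdot d$, we see that the constant term on the right vanishes unless $j=\lambda_{r+1}\cdot d$. In that case it equals $d!\,j!\,N_d\prod_{a=1}^r(\lambda_a\cdot d)!$. Thus
\begin{equation}\label{e:I}
\CT(e^{sf_0})=\sum_ds^{\kappa\cdot d}\,N_d\prod_{a=1}^r(\lambda_a\cdot d)!.
\end{equation}
Since the $\lambda_a$ are nef and $\kappa$ is ample, the quantum Lefschetz theorem \cite{CG07} says that $\Pi_Y(s)$ is $e^{-cs}$ times the right hand side of \eqref{e:I}, where $c$ is the coefficient of $s$ in that series; see also \cite[\S D]{CCGK16}. By \eqref{e:I} we have $c=\CT(f_0)$, so $\Pi_Y(s)=\CT(e^{sf})$.
\end{proof}

\section{The toric degeneration of $Y$}\label{s:toric}

Let $\Gamma_Y$ be the semigroup of all $\xi\in M\oplus\Lambda_P$ with $\ord_\xi F\ge0$. We write $\mathbf x^\xi$ for the monomials in a semigroup ring. Note that $(0;\lambda)\in\Gamma$ for every nef $\lambda$.

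\begin{prop}\label{p:binomial}
The projection $\Z^\ell\to M$ maps $\Gamma$ onto $\Gamma_Y$. The kernel of $\C[\Gamma]\to\C[\Gamma_Y]$ is generated by the binomials
\[
\mathbf x^{\xi_a}-\mathbf x^{(0;\lambda_a)},\qquad1\le a\le r,
\]
and these form a regular sequence.
\end{prop}

\begin{proof}
Adding $(e_a;0)$ to $\xi$ raises $\ord_\xi\W_b$ by $\delta_{ab}$, for $b\ge1$. So each element of $M\oplus\Lambda_P$ has a unique lift $\xi$ with $\ord_\xi\W_1=\dots=\ord_\xi\W_r=0$. Call such a lift \emph{normalised}. For any $\xi$,
\[
\ord_\xi F=\min\Big(\ord_\xi\W_{r+1},\ \min_k\big(\ord_\xi(q_kQ_k)+\sum_{a=1}^r\lambda_a(k)\ord_\xi\W_a\big)\Big).
\]
This shows that $\Gamma$ maps into $\Gamma_Y$, and that the normalised lift of an element of $\Gamma_Y$ lies in $\Gamma$.

Suppose that $\xi\in\Gamma$ and $\ord_\xi\W_a\ge1$ for some $1\le a\le r$. Then $\xi-\xi_a\in\Gamma$ by Theorem~\ref{t:partition}. So $\mathbf x^\xi$ is congruent to $\mathbf x^{\xi-(e_a;0)}$ modulo the $a$-th binomial. Repeating this reduces every monomial to a normalised one, which proves the statement about the kernel.

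The ring $\C[\Gamma]$ is Cohen-Macaulay by Hochster's theorem. By Proposition~\ref{p:Gamma} it is positively graded by $\sum_k\lambda(k)$, and the binomials are homogeneous of positive degree. Every exponent of $\W$ takes the value $1$ on $\theta$, and every exponent of $F$ takes the value $1$ on
\[
\theta_Y=\xi_0+\xi_{r+1}=(e_{r+1};\kappa).
\]
Hence $\Gamma$ and $\Gamma_Y$ have full rank in their lattices. The $r$ binomials therefore lower the dimension by $r$, and form a regular sequence.
\end{proof}

Consider the rational polyhedron
\[
\Delta=\{v\in M\otimes\R\mid\pair mv\ge-1\text{ for all exponents $m$ of }f\}.
\]
Translation by $-j\theta_Y$ identifies the part of $\Gamma_Y$ of degree $j\kappa$ with $j\Delta\cap M$. These sets are finite by Propositions~\ref{p:Gamma} and \ref{p:binomial}, so $\Delta$ is bounded. Thus the Newton polytope of $f$ contains the origin in its interior, and $\Delta$ is its polar dual. It follows that
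\[
Y_0=\Proj\bigoplus_{j\ge0}\C[\Gamma_Y]_{j\kappa}
\]
is the normal toric variety whose fan is spanned by the faces of the Newton polytope.

\begin{prop}\label{p:degen}
There is a flat projective family over an open subset of $\C$ whose fibre over $1$ is $Y$ and whose fibre over $0$ is $Y_0$.
\end{prop}

\begin{proof}
Let $\RR$ be as in Proposition~\ref{p:Gamma}. Since $\RR_{\lambda_a}$ is a free $\C[\tau]$-module, we can choose $\sigma_a\in\RR_{\lambda_a}$ which specialises to the $a$-th equation of $Y$ at $\tau=1$, and to the $a$-th binomial at $\tau=0$. Put $\mathcal S=\RR/(\sigma_1,\dots,\sigma_r)$ and $\mathcal Y=\Proj\bigoplus_j\mathcal S_{j\kappa}$.

By Proposition~\ref{p:binomial} the fibre of $\mathcal Y$ over $0$ is $Y_0$, and the Koszul complex of the $\sigma_a$ has no first homology modulo $\tau$. So $\tau$ is not a zero divisor in $\mathcal S$, and $\mathcal Y$ is flat at $\tau=0$. As $\kappa$ is ample, the restriction of $\mathcal Y$ to $\C^*$ is the subscheme of $X\times\C^*$ cut out by the $\sigma_a$. Its fibre over $1$ is $Y$, which is smooth of codimension $r$. Hence $\mathcal Y$ is smooth over a Zariski neighbourhood of $1$. We take this neighbourhood, together with $0$, as the base.
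\end{proof}

To finish the proof of Theorem~\ref{t:main}(2) it remains to see that the vertices of the Newton polytope are primitive, which also implies that $Y_0$ is Fano. This is Corollary~\ref{c:primitive} below.

\section{The log Calabi-Yau compactification}\label{s:CY}

\subsection{Lattice points of $\Delta$}
We do not need $\Delta$ to be a lattice polytope. The following weaker property is enough; for non-degenerate hypersurfaces its role is explained in \cite{Bat17}.

\begin{prop}\label{p:span}
The origin lies in the interior of the convex hull of $\Delta\cap M$.
\end{prop}

\begin{proof}
Let $\phi$ be a linear form on $M\otimes\R$ which is non-negative on $\Delta\cap M$. We must show that $\phi=0$. Pull it back to a form $\phi(t;\lambda)=\sum_p\phi_pt_p$. This vanishes on $\xi_0,\dots,\xi_r$, so
\[
\phi(\theta)=\phi(\theta_Y)=\phi(\xi_{r+1}).
\]
By Proposition~\ref{p:binomial} we have $\phi(\xi)\ge\phi(\theta_Y)$ for all $\xi\in\Gamma(\kappa)$. Applying this to $(0;\kappa)$, and to the elements of $\Gamma(\rho_P)+\xi_{r+1}$, gives
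\begin{equation}\label{e:phi}
\phi(\theta)\le0,\qquad\phi\ge0\ \text{ on }\Gamma(\rho_P).
\end{equation}
Adding $(0;\rho_P-\omega_k)$, we see that $\phi\ge0$ on each $\Gamma(\omega_k)$ as well. For $0\le j\le\ell$ put
\[
v_j(\lambda)=\big(\pair{\beta_1}\lambda,\dots,\pair{\beta_j}\lambda,0,\dots,0;\ \lambda\big).
\]
This is $\xi(\gamma,\gamma-\lambda)$ whenever $\gamma$ and $\gamma-\lambda$ both lie in $C_j$. So $v_j(\omega_k)\in\Gamma$ by Proposition~\ref{p:segment}, and by linearity $\phi(v_j(\lambda))\ge0$ for every real nef class $\lambda$.

\vskip.1cm
\emph{Step 1.} Recall the broken line $\Sigma$ and the vector $\nu$ from Section~\ref{s:words}. Call $j$ \emph{principal} if $\Sigma$ meets the interior of $C_j$. The indices $0$ and $\ell$ are principal. Cutting $\Sigma$ at its vertices and at the walls expresses $\theta$ as a sum of vectors $v_j(\lambda)$ with $\lambda$ ample, in which every principal $j$ occurs. By \eqref{e:phi}, $\phi$ vanishes on each of these vectors. An ample class is a strictly positive combination of the $\omega_k$. Hence
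\begin{equation}\label{e:principal}
\phi(v_j(\lambda))=0\quad\text{for all principal $j$ and all }\lambda\in\Lambda_P\otimes\R.
\end{equation}

\emph{Step 2.} Let $j<j'$ be consecutive principal indices, and let $x$ be the rational point at which $\Sigma$ passes from $C_j$ to $C_{j'}$. We claim that
\begin{equation}\label{e:block}
\sum_{j<p\le j'}\phi_p\,\beta_p=0.
\end{equation}
The positive roots vanishing at $x$ are $\beta_{j+1},\dots,\beta_{j'}$. They form a positive system of a root subsystem. Its simple roots are among the $w_j\alpha_i$, since $x\in C_j$ and $\beta_{j+1},\dots,\beta_{j'}$ are non-negative on $C_j$. So we can choose $\mu\in\Lambda$ which takes the value $1$ on any one of these simple roots and $0$ on the others. Since $\rho_P$ is at least $1$ on each of them,
\[
0\le\pair{\beta_p}\mu\le\pair{\beta_p}{\rho_P}\qquad\text{for }j<p\le j'.
\]
Let $N$ be large and divisible. Then $\gamma=Nx+\mu$ lies in $C_j\cap\Lambda$, and $\gamma-\rho_P$ lies in $C_{j'}$. The same holds for $\gamma=Nx+\rho_P-\mu$. By Proposition~\ref{p:segment} the two points $\xi(\gamma,\gamma-\rho_P)$ lie in $\Gamma(\rho_P)$. The values of $\phi$ on them are
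\[
\phi(v_{j'}(\rho_P))-\sum_{j<p\le j'}\phi_p\pair{\beta_p}\mu\qquad\text{and}\qquad\phi(v_j(\rho_P))+\sum_{j<p\le j'}\phi_p\pair{\beta_p}\mu.
\]
By \eqref{e:phi} and \eqref{e:principal} the sum vanishes. Varying $\mu$ proves \eqref{e:block}.

\vskip.1cm
\emph{Step 3.} The point $x$ is not a vertex of $\Sigma$. Let $-\lambda$ be the direction of $\Sigma$ at $x$, so that $\lambda$ is ample. The line $\Sigma+\eta\nu$ crosses the walls through $x$ in increasing order of the numbers $z_p=\pair{\beta_p}\nu/\pair{\beta_p}\lambda$. Thus $z_{j+1}<\dots<z_{j'}$. Put $y_p=\phi(v_p(\lambda))\ge0$, so that $y_j=y_{j'}=0$ and $y_p-y_{p-1}=\phi_p\pair{\beta_p}\lambda$. Pairing \eqref{e:block} with $\nu$ gives
\[
0=\sum_{j<p\le j'}z_p(y_p-y_{p-1})=-\sum_{j<p<j'}(z_{p+1}-z_p)\,y_p.
\]
Hence all these $y_p$ vanish, and $\phi_p=0$ for $j<p\le j'$. This holds for every pair of consecutive principal indices, so $\phi=0$.
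\end{proof}

\begin{cor}\label{c:primitive}
Every exponent of $f$ is primitive.
\end{cor}

\begin{proof}
An exponent $m$ is non-zero. By Proposition~\ref{p:span} there is $v\in\Delta\cap M$ with $\pair mv<0$, and then $\pair mv=-1$.
\end{proof}

\subsection{Construction of $Z$}
Let $\Omega_\TT$ be the invariant volume form on $\TT$. Recall that it has at most a simple pole along any divisor over $\TT$, and that the divisors along which it has a pole are exactly the toric ones. On every birational model of $\TT$ we take $\dv\Omega_\TT$ as the canonical divisor.

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
By Proposition~\ref{p:span}, the faces of the convex hull of $\Delta\cap M$ span the fan of a projective toric variety $V\supset\TT$. The origin is interior to the Newton polytope, so $\ord_vf<0$ for all non-zero $v\in M$. In particular $\ord_vf=-1$ for non-zero $v\in\Delta\cap M$. Hence $f$ has a simple pole along every boundary divisor of $V$.

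Let $\pi:V'\to V$ be a projective resolution which is an isomorphism over $\TT$ and on which $f$ is a morphism to $\PP^1$. For a prime divisor $E\subset V'\setminus\TT$ put
\[
a(E)=\ord_E\Omega_\TT-\min(0,\ord_Ef).
\]
If $\ord_E\Omega_\TT<0$, then $E$ is toric, so $\ord_E\Omega_\TT=-1$ and $\ord_Ef\le-1$. Thus $a(E)\ge0$ in all cases. Also $a(E)=0$ if $E$ is not $\pi$-exceptional.

Let $H'_1,H'_2\subset V'$ be the fibres of $f$ over two general points $z_1,z_2\in\C$. They are smooth and disjoint. Let $H_1,H_2$ be their images in $V$. Then $K_V+H_i=\dv(f-z_i)$, and therefore
\[
K_{V'}+\tfrac12(H'_1+H'_2)=\pi^*\big(K_V+\tfrac12(H_1+H_2)\big)+\sum_Ea(E)E.
\]
The pair $(V',\frac12(H'_1+H'_2))$ is terminal. So $(V,\frac12(H_1+H_2))$ is klt and canonical, and its exceptional divisors of discrepancy zero are among the $E$. By \cite[Corollary~1.4.3]{BCHM10} there is a projective birational morphism $Z\to V$, with $Z$ $\Q$-factorial, which extracts exactly these divisors. Over the smooth variety $\TT$ it is small, and hence an isomorphism.

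Let $H_i^Z$ be the strict transform of $H_i$. By construction $(Z,\frac12(H_1^Z+H_2^Z))$ is terminal, and
\begin{equation}\label{e:KZ}
K_Z+H_i^Z=\dv(f-z_i).
\end{equation}
In particular $Z$ is terminal, so it is smooth in codimension two. Suppose that the $\Q$-Cartier divisors $H_1^Z$ and $H_2^Z$ meet. Then their intersection has a component of codimension two. Blowing it up gives a divisor of discrepancy at most $0$ for the pair, which is a contradiction.

So the zeros and poles of $(f-z_1)/(f-z_2)$ are disjoint, and $f$ is a morphism $Z\to\PP^1$ with fibres $f^*(z_i)=H_i^Z$. Now \eqref{e:KZ} gives $K_Z=-f^*(\infty)$, which is Cartier. This fibre is reduced because $\Omega_\TT$ has only simple poles.
\end{proof}

\section{The mirrors in type $G_2$}

Let $G$ be of type $G_2$, with $I=\{1,2\}$ and $I^P=\{1\}$. The element $w$ has the single reduced word $(1,2,1,2,1)$, and $\W$ can be computed from the relations \eqref{e:comm} as in the proof of Lemma~\ref{l:pos}. One finds $Q_1=1/c_1$ and $\chi_1(u)=c_5$. The term $\chi_2(u)$ depends on the length of $\alpha_1$.

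\vskip.2cm
\paragraph{\bf The adjoint variety.} If $\alpha_1$ is short, then $X$ is the adjoint variety of $G^\vee$ and $-K_X=3\omega_1$. The roots $\beta_1,\dots,\beta_5$ are
\[
\alpha_1,\quad3\alpha_1+\alpha_2,\quad2\alpha_1+\alpha_2,\quad3\alpha_1+2\alpha_2,\quad\alpha_1+\alpha_2.
\]
The points $\gamma_a=\rho-a\omega_1$ give
\[
\xi_0=(0,0,0,0,0;\omega_1),\qquad\xi_1=(1,2,1,1,0;\omega_1),\qquad\xi_2=(1,3,2,3,1;\omega_1).
\]
The three parts of the superpotential are $\W_0=q/c_1$, the polynomial $\W_1=\chi_2(u)$ of \eqref{e:G2}, and $\W_2=c_5$.

\vskip.2cm
\paragraph{\bf Its complete intersections.} For a hyperplane section we obtain $f_0=c_5+\W_1/c_1$, and we may set $c_1=1$. For a quadric section we obtain $f_0=(\W_1+c_5)^2/c_1$, and we may set $c_5=1$. For the threefold $V_{18}$ we obtain $f_0=c_5\W_1/c_1$, and setting $c=(1,x,y,z,1)$ gives
\[
f=\frac{(x+y)^3}{xy^3}+\frac{(y+z)^3}{z^2}+\frac{3x}y+\frac{3y}z+\frac{2x}z.
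\]
Here $\CT(f^2)=18$ and $\CT(f^3)=120$, in agreement with the quantum period of $V_{18}$ in \cite{CCGK16}.

\vskip.2cm
\paragraph{\bf The quadric.} If $\alpha_1$ is long, then $X$ is the five-dimensional quadric and $-K_X=5\omega_1$. In this case
\[
\W=\frac q{c_1}+\frac{c_1}{c_2}+\frac{(c_2c_4+c_3)^2}{c_3c_4^2}+\frac{c_4}{c_5}+c_5.
\]
The five summands are the parts $\W_0,\dots,\W_4$ of Theorem~\ref{t:partition}. The middle three add up to $\chi_2(u)$, so here the partition is strictly finer than the decomposition of $\W$ by simple roots.

\end{document}
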